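\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mI}{\mathsf{I}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\T}{^{\mathrm T}}

\begin{document}
\title{Beta-Beta Bounds for Unordered Channels with Applications to Short-Molecule DNA Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The amount of information that can be stored in an unordered pool of molecules, and recovered from noisy random reads, is determined up to a polylogarithmic factor for every finite read channel. It is governed by the spectrum of a Fisher information matrix of a single read. Achievability rests on the $\beta\beta$ bound of Yang, Collins, Durisi, Polyanskiy, and Poor. For DNA storage with short molecules, the result leads to 1) a multi-letter formula for the growth exponent of the number of stored bits, valid for every memoryless sequencing channel, 2) a closed form for this exponent for binary and quaternary symmetric channels with erasures or quality scores, and 3) the leading constant for these channels when the molecules are very short. The companion $\beta\beta$ converse yields 4) the capacity of the noisy permutation channel for every transition matrix.
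\end{abstract}

\section{Introduction}

Let $V$ be a channel from a finite set $\cA$ of molecules to a finite set $\cB$ of reads. A codeword is a pool (a multiset) of $n$ molecules, which we identify with its empirical distribution~$\Theta$. The receiver draws $N=\lceil\xi n\rceil$ molecules uniformly with replacement and reads each through $V$. Thus it observes $N$ independent samples from the output distribution $\Theta V$. The coverage depth $\xi>0$ and the average error probability $\epsilon\in(0,1)$ are fixed, and we seek the largest code size $M^*$.

In the standard model of DNA storage~\cite{sh21,sh22},
\begin{equation}
V=W^{\otimes L},\qquad L=\lfloor b\log n\rfloor \label{eq:dna}
\end{equation}
where $W$ is a discrete memoryless channel (DMC) with $q$ inputs and capacity $C$. For long molecules, $\log M^*$ is of order $nL$; see~\cite{sh21,wm22,lr26} for this and closely related models. For short molecules the rate is zero, but $\log M^*$ still grows as a power of $n$. When $W$ is noiseless and $b\log q<1$,
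\begin{equation}
\log M^*\sim\tfrac12(1-b\log q)\,q^L\log n \label{eq:noiseless}
\end{equation}
as conjectured in~\cite{sh22} and proved in~\cite{gsw25,twg25}. The noisy case is studied in~\cite{gsw26,swg26,twg26}. There, except for very short molecules, even the power of $n$ has remained open.

One obstacle is that a random pool induces a mixture of product distributions at the output, and this mixture has no closed form. Yang \emph{et al.}~\cite[Th.~1]{ycdpp} showed how to trade such a distribution for a convenient one. For every channel, all $P_X$ and $Q_Y$, and every $0<\tau<\epsilon$,
\begin{equation}
M^*\ge\frac{2\beta_\tau(P_Y,Q_Y)}{\beta_{1-\epsilon+\tau}(P_{XY},P_XQ_Y)}. \label{eq:bb}
\end{equation}
Here, $\beta_\alpha(P,Q)$ is the least acceptance probability under $Q$ of a randomized test that accepts with probability at least $\alpha$ under $P$. Conversely~\cite[Th.~15]{pv14}, if $P_X$ is induced by a code of size $M$ and error probability at most $\epsilon$, then for $0\le\delta<1-\epsilon$
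\begin{equation}
M\le\frac{\beta_{1-\delta}(P_Y,Q_Y)}{\beta_{1-\epsilon-\delta}(P_{XY},P_XQ_Y)}. \label{eq:bbc}
\end{equation}
These are one-shot forms of the golden formula
\begin{equation}
I(X;Y)=D(P_{Y|X}\|Q_Y|P_X)-D(P_Y\|Q_Y). \label{eq:golden}
\end{equation}

\paragraph*{Contributions}
For a nonnegative vector $P$ on $\cA$, define a matrix indexed by the support of $P$:
\begin{equation}
\mG_P(x,x')\triangleq P(x)P(x')\!\!\sum_{y:PV(y)>0}\!\!\frac{V(y|x)V(y|x')}{PV(y)}.
\end{equation}
This is the Fisher information that one read carries about relative changes in the abundances $P(x)$. For real $n\ge8$, let $\mathcal P_n$ be the set of distributions on $\cA$ whose nonzero masses are at least $8/n$. Define the \emph{effective dimension}
\begin{equation}
K(V,n)\triangleq\sup_{P\in\mathcal P_n}\sum_i\min\{1,n\mu_i(\mG_P)\} \label{eq:K}
\end{equation}
where $\mu_1\ge\mu_2\ge\cdots$ denote eigenvalues.

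\begin{thm}\label{thm:main}
There are positive constants $c_1,c_2,c_3$, depending only on $\xi$ and $\epsilon$, such that for every $V$ and every $n\ge8$
\begin{equation}
c_1\ell^{-2}K(V,n)-c_2\le\log M^*\le c_3\ell^3K(V,n) \label{eq:main}
\end{equation}
where $\ell\triangleq\log(n|\cA||\cB|)$.
\end{thm}

The lower bound uses~\eqref{eq:bb} with a product $Q_Y$ and with codewords that are weak perturbations of $P$. The denominator then gains a term linear in the signal-to-noise ratio, while the numerator loses only a quadratic term. This mechanism is taken from the energy-per-bit analysis in~\cite{ycdpp}. The upper bound shows that every pool can be imitated by one with few distinct molecules.

The theorem assumes nothing about $V$, so insertions, deletions, and memory are allowed. We obtain the following results.
\begin{itemize}
\item For every DMC with $C>0$ and every $b>0$, $\log M^*=n^{\gamma(b)+o(1)}$, with a multi-letter formula for $\gamma(b)$.
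\item For symmetric channels whose alphabet size is a power of two, including the four-letter alphabet of DNA, we give $\gamma(b)$ in closed form. We do not have a single-letter formula for general $W$.
\item For the same channels, we find the noisy version of~\eqref{eq:noiseless}.
\item By a separate argument based on~\eqref{eq:bbc}, we find the capacity of the noisy permutation channel~\cite{makur,tp23} for every DMC.
\end{itemize}

\paragraph*{Notation}
Logarithms are natural, and $c$ is a positive constant whose value may change. In Section~\ref{sec:proof} it depends only on $\xi$ and $\epsilon$. We write $\mD_P=\mathrm{diag}(P)$, $|P|=\sum_xP(x)$, and $\preceq$ for the semidefinite order. If $P$ is a distribution, $X\sim P$, and $Y$ is a read of $X$, then $u\T\mG_Pu=\E[\E[u(X)|Y]^2]$. Hence $\mG_P\preceq\mD_P$, and by homogeneity this holds for every nonnegative $P$. For nonnegative vectors we set $D(f\|p)=\sum(f\log\frac fp-f+p)$ and $H^2(f,p)=\sum(\sqrt f-\sqrt p)^2$.

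\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Note that $\ell>2$, and that $K\triangleq K(V,n)\ge1$ because $\mathcal P_n$ contains the point masses. We use two standard estimates:
\begin{equation}
\beta_\tau(P,Q)\ge\frac{\tau^2}{\sum P^2/Q},\quad
\beta_{1-\tau}(P,Q)\le\frac{(\sum\sqrt{PQ})^2}{\tau}. \label{eq:beta}
\end{equation}
The first is the Cauchy--Schwarz inequality. For the second, accept when $\sqrt{P/Q}\ge\tau/\sum\sqrt{PQ}$.

\subsection{Achievability}

Fix $P\in\mathcal P_n$ and label its support $1,\dots,d$, so that $d\le n/8$. Let $\nu=PV$ and $\mG=\mG_P-PP\T$. Since $u\T\mG u=\Var[\E[u(X)|Y]]$, we have $0\preceq\mG\preceq\mD_P$ and $\mG\mathbf 1=0$. By eigenvalue interlacing,
\[
K_0\triangleq\sum_i\min\{1,n\mu_i(\mG)\}\ge\sum_i\min\{1,n\mu_i(\mG_P)\}-1.
\]
Set
\[
a=\frac1{32\ell},\qquad m=\Big\lfloor\frac{\min\{\xi,1\}\,an}{6}\Big\rfloor,\qquad\theta=\frac mn .
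\]
If $m=0$, then $K\le n\le c\ell$ and the lower bound is trivial. Assume therefore $m\ge1$, so that $\min\{\xi,1\}a/12\le\theta\le a/6$. The decoder keeps only the first $m$ reads, and we choose $Q_Y=\nu^{\otimes m}$.

\subsubsection{The ensemble}
Draw $g\sim\mathcal N(0,a(\mI+n\mG)^{-1})$ and put
\[
z_x=nP(x)\big(1+g_x-\langle P,g\rangle\big).
\]
These numbers sum to $n$. Given $g$, round each partial sum $z_1+\dots+z_k$ to a neighboring integer, independently and without bias. The differences of the rounded sums form an integer vector $z+e$ with sum $n$, and $|e_x|\le2$. Hoeffding's lemma and $\sum_k(v_k-v_{k+1})^2\le4\|v\|^2$ give
\begin{equation}
\E[\exp\langle v,e\rangle\,|\,g]\le\exp(\|v\|^2/2)\quad\text{for all }v. \label{eq:round}
\end{equation}
Define $\Theta=(z+e)/n$, define $u$ by $\Theta(x)=P(x)(1+u_x)$, and let
\[
w=\sqrt m\,\mG^{1/2}u=\underbrace{\sqrt m\,\mG^{1/2}g}_{w_1}+\underbrace{\tfrac{\sqrt m}{n}\,\mG^{1/2}\mD_P^{-1}e}_{w_2}.
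\]
By~\eqref{eq:round},
\begin{equation}
\E\exp\langle v,w\rangle\le\exp(v\T\Sigma v/2) \label{eq:subg}
\end{equation}
where $\Sigma=\Sigma_1+\Sigma_2$ and
\[
\Sigma_1=\theta a\,n\mG(\mI+n\mG)^{-1},\qquad
\Sigma_2=\tfrac\theta n\,\mG^{1/2}\mD_P^{-2}\mG^{1/2}.
\]
Since $P(x)\ge8/n$, we have $\Sigma_2\preceq\theta n\mG/64$. Also, $\Sigma_2$ has the same eigenvalues as $\frac\theta n\mD_P^{-1}\mG\mD_P^{-1}\preceq\frac\theta n\mD_P^{-1}\preceq\frac\theta8\mI$. So the $i$th eigenvalue of each of $\Sigma_1,\Sigma_2$ is at most $\frac\theta8\min\{1,n\mu_i(\mG)\}$. With $\sigma\triangleq\tr\Sigma_1$, this gives
\begin{equation}
\|\Sigma\|\le\frac14,\quad\sigma\ge\frac{\theta aK_0}2,\quad
\tr\Sigma^2\le\frac{\theta^2K_0}{16}\le\frac\sigma{48}. \label{eq:sigma}
\end{equation}
It suffices to prove that
\begin{equation}
\log M^*\ge\sigma/48+\log(\epsilon^3/16). \label{eq:goal}
\end{equation}
This is trivial for $\sigma<64$, so let $\sigma\ge64$. Consider the event
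\[
\mathcal E=\{\|g\|_\infty\le1/4,\ \|w\|^2\ge\sigma/4\}.
\]
Its first condition fails with probability at most $2d\exp(-\ell)\le1/4$. The variable $\|w_1\|^2$ has mean $\sigma$ and variance at most $2\sigma$, so it is below $\sigma/2$ with probability at most $1/8$. Given $g$, the component of $w_2$ along $w_1$ has mean zero and variance at most $1/8$, so it is below $-1$ with probability at most $1/8$. Since $\sqrt{\sigma/2}-1\ge\sqrt\sigma/2$, we get $\Pr[\mathcal E]\ge1/2$.

On $\mathcal E$ we have $\|u\|_\infty\le3/4$, so $\Theta$ is a valid pool. Let $P_X$ be the law of $\Theta$ given $\mathcal E$.

\subsubsection{The denominator}
Write $\Theta V=\nu(1+h)$, where $h(y)=\E[u(X)|Y=y]$. Then $\E_\nu h=0$ and $m\E_\nu h^2=\|w\|^2$, and $|h|\le1$ on $\mathcal E$. Using $\sqrt{1+h}\le1+h/2-h^2/12$, we obtain on $\mathcal E$
\[
\sum\sqrt{(\Theta V)^{\otimes m}\nu^{\otimes m}}\le\exp(-\|w\|^2/12)\le\exp(-\sigma/48).
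\]
Hence, by~\eqref{eq:beta},
\begin{equation}
\beta_{1-\epsilon/2}(P_{XY},P_XQ_Y)\le(2/\epsilon)\exp(-\sigma/24). \label{eq:den}
\end{equation}

\subsubsection{The numerator}
Let primes denote an independent copy of the ensemble. Then
\begin{align}
\sum P_Y^2/Q_Y&=\E\big[(1+\langle w,w'\rangle/m)^m\,\big|\,\mathcal E,\mathcal E'\big]\label{eq:n1}\\
&\le4\,\E\exp\langle w,w'\rangle\label{eq:n2}\\
&\le4\det(\mI-\Sigma^2)^{-1/2}\label{eq:n3}\\
&\le4\exp(\tr\Sigma^2)\le4\exp(\sigma/48).\label{eq:n4}
\end{align}
Here,~\eqref{eq:n1} is the second-moment identity for mixtures~\cite{ingster}, obtained by expanding the square, and~\eqref{eq:n2} uses $\Pr[\mathcal E]\ge1/2$. For~\eqref{eq:n3}, we used~\eqref{eq:subg} to replace first $w$ and then $w'$ by an $\mathcal N(0,\Sigma)$ vector. Finally,~\eqref{eq:n4} follows from~\eqref{eq:sigma}.

By~\eqref{eq:beta}, $\beta_{\epsilon/2}(P_Y,Q_Y)\ge(\epsilon^2/16)\exp(-\sigma/48)$. Substituting this and~\eqref{eq:den} into~\eqref{eq:bb} with $\tau=\epsilon/2$ proves~\eqref{eq:goal}.

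\subsection{Converse}

\subsubsection{A sparse imitation of a pool}
Fix a pool $\Theta$, and let $p=\Theta V$ and $r=1/\ell$. For $1/(2n|\cA|)\le\lambda\le1/n$ define
\begin{equation}
\Psi(\lambda)=\min_P\Big\{D(PV\|p)+\lambda\sum_xP(x)^r\Big\}
\end{equation}
where $P$ ranges over the nonnegative vectors supported within the support of $\Theta$. The objective is continuous and coercive, so it has a minimizer $P$. Let $\cS$ be its support. We claim that
\begin{equation}
|P|\le1\quad\text{and}\quad\lambda|\cS|\le c\,\ell K/n. \label{eq:claim}
\end{equation}
The proof uses second-order optimality to limit the support, an idea known from $\ell_p$-penalized least squares~\cite{cxy}.

Assume $\cS\ne\emptyset$. The derivative of the objective along $t\mapsto tP$ vanishes at $t=1$, so $\sum PV\log(PV/p)<0$. The log-sum inequality then gives $|P|\le1$.

The second derivative along $t\mapsto P(1+tu)$ at $t=0$ is nonnegative for every $u$. Therefore
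\begin{equation}
\mG_P\succeq\lambda r(1-r)\mD_P^{\,r}\succeq\frac{\lambda}{2\ell}\mD_P^{\,r}. \label{eq:second}
\end{equation}
Since $\mG_P\preceq\mD_P$, each $x\in\cS$ satisfies $P(x)^{1-r}\ge\lambda/(2\ell)\ge e^{-3\ell}$, and so $P(x)^r\ge e^{-6}$. Thus $\mG_P\succeq\kappa\mI$ with $\kappa=e^{-6}\lambda/(2\ell)$.

Let $k=\lfloor\kappa n|\cS|/8\rfloor\le|\cS|$. If $k\ge1$, let $P'$ be the restriction of $P$ to its $k$ lightest atoms. Then $|P'|\le k/|\cS|\le\kappa n/8$. Because $P'V\le PV$, the matrix $\mG_{P'}$ dominates a principal submatrix of $\mG_P$. Hence $P''=P'/|P'|$ satisfies
\[
\mD_{P''}\succeq\mG_{P''}\succeq(\kappa/|P'|)\mI\succeq(8/n)\mI .
\]
So $P''\in\mathcal P_n$ and $k\le K$. In all cases $\kappa n|\cS|/8\le K+1\le2K$, which proves~\eqref{eq:claim}.

Using the minimizer for $\lambda$ as a candidate for $2\lambda$, we get
\[
\Psi(2\lambda)\le\Psi(\lambda)+\lambda|\cS|\le\Psi(\lambda)+c\,\ell K/n.
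\]
Start from $\lambda_0=2^{-J}/n$ with $J=\lceil\log_2|\cA|\rceil$. The candidate $\Theta$ gives $\Psi(\lambda_0)\le1/n$, and $J$ doublings give $\Psi(1/n)\le c\ell^2K/n$. So the minimizer for $\lambda=1/n$ satisfies
\begin{equation}
|\cS|\le c\,\ell K,\qquad D(PV\|p)\le c\,\ell^2K/n. \label{eq:sparse}
\end{equation}

\subsubsection{The auxiliary output distribution}
Round the entries of this minimizer down to multiples of $e^{-\ell}$, call the result $\hat P$, and put $f(y)=\hat PV(y)+|\cA|e^{-\ell}$. Then $f\ge PV$, $f\ge e^{-\ell}$, and $\sum(f-PV)\le1/n$. As $\Theta$ varies, $f$ takes at most $\exp(c\ell^2K)$ values by~\eqref{eq:sparse}. We now use the elementary inequalities
\[
(\sqrt t-1)^2\le t\log t-t+1\le(2+\log^+t)(\sqrt t-1)^2
\]
together with $\log|f|\le|f|-1$. They give
\begin{align*}
D(p\,\|\,f/|f|)&\le D(p\|f)\le(2+\ell)H^2(p,f)\\
&\le2(2+\ell)\big(D(PV\|p)+1/n\big)\le c\,\ell^3K/n.
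\end{align*}
As in~\cite{yb99}, let $Q_Y$ be the uniform mixture of the distributions $(f/|f|)^{\otimes N}$. By~\eqref{eq:golden}, every input distribution satisfies
\[
I(X;Y)\le c\ell^2K+N\cdot c\ell^3K/n.
\]
Fano's inequality completes the proof.

\section{Connection to Existing Bounds}

\subsubsection{Metric entropy bounds}
The information carried by $N$ independent samples can be bounded through covering and packing numbers of the family $\{\Theta V\}$; see~\cite{ho97,yb99,tp23}. Theorem~\ref{thm:main} replaces these numbers by the eigenvalues of an explicit matrix, with constants that do not depend on $V$. This uniformity is needed in~\eqref{eq:dna}, where the alphabets grow with $n$. For fixed $V$ and large $n$, $K(V,n)$ is the rank of $V$.

\subsubsection{Log-determinant bounds}
Gerzon, Shomorony, and Weinberger~\cite{gsw26} and Su, Wang, and Guruswami~\cite{swg26} give achievability bounds in which noise subtracts a log-determinant penalty from the noiseless expression. For the symmetric channels considered below, Theorem~\ref{thm:short} supplies a converse with this penalty. Theorem~\ref{thm:sym} locates the molecule length beyond which no bound of order $q^L$ can hold. We know of no earlier converse that improves on the noiseless exponent $\min\{1,b\log q\}$ for a full-rank $W$.

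\subsubsection{Concatenated codes}
Tamir, Weinberger, and Guill\'en i F\`abregas~\cite{twg26} decode each read with a zero-undetected-error inner code. An inner code of rate at most $C$ has at most $e^{LC}$ molecules, so any such scheme has exponent at most $bC$. By Remark~\ref{rem:regimes}, this is strictly suboptimal for the noisy symmetric channels considered below whenever $bC<1$.

\section{Properties of $K(V,n)$}

For a distribution $P$, let $\imath_P(x;y)=\log\frac{V(y|x)}{PV(y)}$ and $\mF_P=\mD_P^{-1/2}\mG_P\mD_P^{-1/2}$. The next lemma provides the tools for evaluating~\eqref{eq:K}.

\begin{lemma}\label{lem:prop}
The effective dimension has the following properties.
\begin{enumerate}
\item \emph{Products:} $K(V,n)$ is nondecreasing in $n$, it is at most $n$, and
\[
K(V_1\otimes V_2,n_1n_2)\ge K(V_1,n_1)K(V_2,n_2).
\]
\item \emph{Lower bound:} take inputs $x_1,\dots,x_d$ and functions $h_1,\dots,h_d$ on $\cB$. Suppose that the matrix $\mH_{kl}=\E[h_k(Y)|X=x_l]$ is invertible. Let $P$ be uniform on these inputs and
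\begin{equation}
\mu\triangleq\frac1{d^2}\bigg(\frac{(\det\mH)^2}{\prod_k\E_{PV}[h_k^2]}\bigg)^{1/d}. \label{eq:mu}
\end{equation}
If $n\mu\ge8$, then $K(V,n)\ge d/\log(1+n)$.
\item \emph{Upper bound:} for every $s\ge0$, we have $K(V,n)\le\sup_P(nZ_s(P))^{1/(1+s)}$, where
\[
Z_s(P)=\begin{cases}\E[e^{s\,\imath_P(X;Y)}],&0\le s\le1\\
(\tr\mF_P^{1/s})^s,&s\ge1.\end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:prop}.
\end{IEEEproof}

\section{Applications}

\subsection{Short molecules and arbitrary memoryless noise}

For $\rho>0$ define
\begin{equation}
R(\rho)\triangleq\sup_{L:\,e^{\rho L}\ge8}\frac1L\log K(W^{\otimes L},e^{\rho L}). \label{eq:R}
\end{equation}

\begin{thm}\label{thm:dmc}
Let $W$ be any DMC with $C>0$. The function $R$ is concave and nondecreasing, and $\min\{\rho,C\}\le R(\rho)\le\rho$. In the model~\eqref{eq:dna}, for all $b>0$, $\xi>0$, and $0<\epsilon<1$,
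\[
\gamma(b)\triangleq\lim_{n\to\infty}\frac{\log\log M^*}{\log n}=b\,R(1/b).
\]
\end{thm}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:dmc}.
\end{IEEEproof}

\subsection{Symmetric sequencing channels}

Let $q$ be a power of two. For each symbol, the channel independently draws a quality $\Delta$ from a finitely supported law on $[0,1]$. With probability $\Delta$ it copies the symbol, and otherwise it outputs a uniform symbol. The receiver also sees $\Delta$.

A constant $\Delta$ gives the $q$-ary symmetric channel, and $\Delta\in\{0,1\}$ gives the erasure channel. For $q=2$ we obtain, up to equivalence, every binary-input symmetric DMC. Assume that $\eta\triangleq\E[\Delta^2]>0$, and define
\begin{align*}
\phi_s(\delta)&=\tfrac1q(1+(q-1)\delta)^{1+s}+\tfrac{q-1}q(1-\delta)^{1+s}\\
\Lambda(s)&=\begin{cases}\log\E[\phi_s(\Delta)],&0\le s\le1\\
s\log\big(1+(q-1)\eta^{1/s}\big),&s\ge1\end{cases}\\
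\rho^*&=\log q+\tfrac{q-1}q\log\tfrac1\eta .
\end{align*}
The two branches of $\Lambda$ agree at $s=1$. The first is the function familiar from soft-covering exponents~\cite{hayashi}. The second comes from the singular values of the channel.

\begin{thm}\label{thm:sym}
For these channels and every $b>0$,
\begin{equation}
\gamma(b)=\inf_{s\ge0}\frac{1+b\Lambda(s)}{1+s}. \label{eq:gamma}
\end{equation}
\end{thm}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:sym}.
\end{IEEEproof}

\begin{rem}\label{rem:regimes}
We have $\Lambda(s)\ge sC$ and $\Lambda'(0)=C$, while $\Lambda(s)=(1+s)\log q-\rho^*+o(1)$ as $s\to\infty$. So $\gamma(b)=1$ if and only if $bC\ge1$. The proof shows that $\gamma(b)=b\log q$ for $b\le1/\rho^*$. In the remaining range $1/\rho^*<b<1/C$,
\[
bC<\gamma(b)<\min\{1,b\log q\}.
\]
For example, take the quaternary erasure channel with erasure probability $1/2$ and $b=1/\log4$. The infimum is attained at $s=1$, and $\gamma=\log_{16}10\approx0.83$, whereas $bC=0.5$.
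\end{rem}

\subsection{Very short molecules}

\begin{thm}\label{thm:short}
For the same channels, if $b<1/\rho^*$, then for every $0<\epsilon<1$
\[
\log M^*=\frac{q^L}2\Big(\log n-L\rho^*+O(\sqrt L)\Big).
\]
\end{thm}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:short}.
\end{IEEEproof}

For $\eta=1$ this reduces to~\eqref{eq:noiseless}.

\subsection{The noisy permutation channel}

Now fix a DMC $W:\cX\to\cY$. Each of $n$ input symbols is read exactly once, and the outputs are randomly permuted. Let $M^*_{\rm p}$ be the largest code size.

Makur~\cite{makur} showed that $\frac12(\rk W-1)\log n$ is achievable to first order. Tang and Polyanskiy~\cite{tp23} proved a matching converse for strictly positive $W$. They also solved several cases with zeros, including block-diagonal matrices with positive blocks. Finite-blocklength refinements appear in~\cite{feng26}. The next theorem covers every pattern of zeros.

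For $\cS\subseteq\cX$, let $\rk(\cS)$ be the rank of the rows of $W$ indexed by $\cS$. Join two inputs in $\cS$ if they have a possible output in common, and let $\omega(\cS)$ be the number of connected components of this graph.

\begin{thm}\label{thm:perm}
For every DMC and every $0<\epsilon<1$, we have $\log M^*_{\rm p}=C_{\rm p}\log n+O(\log\log n)$, where
\begin{equation}
C_{\rm p}=\max_{\emptyset\ne\cS\subseteq\cX}\frac{\rk(\cS)+\omega(\cS)}2-1 .
\end{equation}
\end{thm}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:perm}.
\end{IEEEproof}

\appendices

\section{Proof of Lemma~\ref{lem:prop}}\label{app:prop}

For Part 1, note that $\mathcal P_n$ grows with $n$ and that its members have at most $n/8$ atoms. The product bound follows from $\mG_{P_1\times P_2}=\mG_{P_1}\otimes\mG_{P_2}$ and $\min\{1,tt'\}\ge\min\{1,t\}\min\{1,t'\}$.

For Part 2, let $\nu=PV$, $\mathsf B(x,y)=P(x)V(y|x)/\sqrt{\nu(y)}$, and $\mathsf C(k,y)=h_k(y)\sqrt{\nu(y)}$. Then $\mathsf B\mathsf B\T=\mG_P$ and $\mathsf C\mathsf B\T=\mH/d$. The Cauchy--Binet formula and the Cauchy--Schwarz and Hadamard inequalities give
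\[
\det(\mH/d)^2\le\det\mG_P\,\det(\mathsf C\mathsf C\T)\le\det\mG_P\prod_k\E_\nu[h_k^2].
\]
So $\mu\le(\det\mG_P)^{1/d}\le1/d$, and $n\mu\ge8$ implies $P\in\mathcal P_n$. Since the eigenvalues $\mu_i$ of $\mG_P$ are at most one,
\[
d\le\sum_i\log(n\mu_i)\le\log(1+n)\sum_i\min\{1,n\mu_i\}.
\]

For Part 3, put $\theta=1/(1+s)$. As $\min\{1,t\}\le t^\theta$, it suffices to show that $\tr\mG_P^\theta\le Z_s(P)^\theta$. For $s\ge1$ this is H\"older's inequality for Schatten quasi-norms:
\[
\|\mD_P^{1/2}\mF_P\mD_P^{1/2}\|_\theta\le\|\mD_P^{1/2}\|_2^2\,\|\mF_P\|_{1/s}=Z_s(P).
\]
For $s\le1$, note that $P(x)e^{\imath_P(x;y)}$ is a posterior probability and hence at most one. Therefore
\[
\mG_P(x,x)=P(x)\E[P(x)e^{\imath_P}|x]\le P(x)^{1+s}\E[e^{s\imath_P}|x].
\]
By concavity of $t\mapsto t^\theta$,
\[
\tr\mG_P^\theta\le\sum_x\mG_P(x,x)^\theta\le\sum_xP(x)\E[e^{s\imath_P}|x]^\theta\le Z_s(P)^\theta .
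\]

\section{Proof of Theorem~\ref{thm:dmc}}\label{app:dmc}

By Part 1 of Lemma~\ref{lem:prop} and Fekete's lemma, the supremum in~\eqref{eq:R} is a limit. The same part shows that $R$ is nondecreasing and midpoint concave, hence concave and continuous, and that $R(\rho)\le\rho$.

Next, take a code for $W^{\otimes L}$ with $d$ words, any rate below $\min\{\rho,C\}$, and maximal error probability at most $1/4$. Let $h_k$ be the indicator of the $k$th decoding set. Gershgorin's theorem gives $|\det\mH|\ge2^{-d}$, and the AM--GM inequality gives $\prod_k\E_{PV}[h_k^2]\le d^{-d}$. So $\mu\ge1/(4d)$ in~\eqref{eq:mu}, and Part 2 yields $R(\rho)\ge\min\{\rho,C\}>0$.

In~\eqref{eq:dna} we have $(\log n)/L\to1/b$. By monotonicity and continuity, $K(V,n)=n^{bR(1/b)+o(1)}$. Since $\ell=O(\log n)$, the result follows from Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:sym}}\label{app:sym}

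Identify the alphabet with a vector space over $\mathbb F_2$. The characters $\chi$ of $\cA$ take values $\pm1$. Let $\operatorname{supp}\chi$ be the set of positions at which $\chi$ is nontrivial, and let $|\chi|$ be its size. A read is a pair $(y,\delta)$, where $\delta$ is the vector of qualities. Given $\delta$, the transition matrix is
\[
\mT_\delta=\bigotimes_{i=1}^L\Big(\delta_i\mI+\frac{1-\delta_i}q\mathbf 1\mathbf 1\T\Big).
\]
These matrices are symmetric, and $\mT_\delta\mT_{\delta'}=\mT_{\delta\delta'}$ with the entrywise product.

The main step is to show that the uniform input is extremal among all inputs, including those with dependent symbols.

\begin{lemma}\label{lem:ext}
Let $P$ be any distribution on $\cA$.
\begin{enumerate}
\item For $0\le s\le1$, we have $\E[e^{s\imath_P}]\le e^{L\Lambda(s)}$.
\item If $\varphi$ is continuous, concave, and nondecreasing on $[0,1]$ with $\varphi(0)=0$, then $\tr\varphi(\mF_P)\le\sum_\chi\varphi(\eta^{|\chi|})$.
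\end{enumerate}
\end{lemma}

\begin{IEEEproof}
\emph{Part 1.} Fix $\delta$. Raising the entries of $\mT_\delta$ to the power $1+s$ gives $\zeta\,\mT_{\delta'}$, where $\delta_i'\ge\delta_i$ and $\zeta=q^{-sL}\prod_i\phi_s(\delta_i)$. Let $g=\mT_{\delta'}P$ and $\mS=\mT_{\sqrt{\delta/\delta'}}$, with $0/0=1$. Then $\mT_\delta P=\mS^2g$. Summing over the support of $g$, we have by Jensen's inequality and the symmetry of $\mS$
\[
\sum_y\frac{g(y)}{\mS^2g(y)}\le\sum_{z:\,\mS g(z)>0}\frac{\sum_yg(y)\mS(y,z)}{\mS g(z)}\le q^L .
\]
Since $g$ is a distribution and $s\le1$,
\[
\E[e^{s\imath_P}|\delta]=\zeta\sum_y\frac{g(y)}{(\mS^2g(y))^s}\le\zeta q^{sL}=\prod_i\phi_s(\delta_i).
\]
Averaging over $\delta$ proves Part 1.

\emph{Part 2.} View $\mF_P$ as the operator on $L^2(P)$ with quadratic form $\E[\E[f(X)|Y]^2]$. We first replace the noise by erasures, using the known comparison of the binary symmetric and erasure channels~\cite{pw17}.

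Let $Z\in\{\pm1\}$ have mean $m$. Let $Z'$ be $Z$ times an independent sign with mean $\vartheta$. For $|m|<1$,
\[
\Var[\E[Z|Z']]=\frac{\vartheta^2(1-m^2)^2}{1-\vartheta^2m^2}\le\vartheta^2\Var[Z].
\]
Every function of $Z$ is affine. Conditioning on any side information $U$, with the sign independent of $(f,U,Z)$, we get
\begin{multline}
\E[\E[f|U,Z']^2]\\ \le\vartheta^2\E[\E[f|U,Z]^2]+(1-\vartheta^2)\E[\E[f|U]^2]. \label{eq:bsc}
\end{multline}

Fix $\delta$. As in the Fourier treatment of substitution models~\cite{es93}, write the noise as $\sum_vB_vv$. Here $v$ ranges over the vectors that are nonzero in exactly one position, say $i$. The $B_v$ are independent bits with $\E(-1)^{B_v}=\vartheta_v\triangleq\delta_i^{2/q}$. This is the correct law, because a nontrivial character of one position equals $-1$ on exactly $q/2$ symbols.

For a subgroup $H$ and a set $\Gamma$ of such vectors, let $\Phi(H,\Gamma)$ be the second moment of the conditional mean of $f(X)$ given the coset $X+\sum_{v\in\Gamma}B_vv+H$. For $v\notin\Gamma$,
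\[
\Phi(H,\Gamma\cup\{v\})\le\vartheta_v^2\Phi(H,\Gamma)+(1-\vartheta_v^2)\Phi(H+\langle v\rangle,\Gamma).
\]
If $v\in H$, this is an equality. Otherwise, a coset of $H$ is specified by a coset $U$ of $H+\langle v\rangle$ and one further bit $Z$. Adding $v$ flips $Z$ and preserves $U$, so~\eqref{eq:bsc} applies.

Iterating over all $v$ and averaging over $\delta$ gives
\begin{equation}
\mF_P\preceq\E[\Pi_H]. \label{eq:dom}
\end{equation}
Here, given $\delta$, the subgroup $H$ is generated by a random set that contains each $v$ independently with probability $1-\vartheta_v^2$. The operator $\Pi_H$ is the orthogonal projection in $L^2(P)$ onto the span of the characters that are trivial on $H$. A given $\chi$ is trivial on $H$ with probability
\[
\E\prod_{v:\,\chi(v)=-1}\vartheta_v^2=\E\prod_{i\in\operatorname{supp}\chi}\delta_i^2=\eta^{|\chi|}.
\]

List the characters $\chi_1,\chi_2,\dots$ by increasing $|\chi|$. Let $\Pi_k$ project onto the span of the first $k$. The range of $\Pi_H$ has an orthonormal basis in which the number of vectors outside the range of $\Pi_k$ is at most the number of $i>k$ with $\chi_i$ trivial on $H$. Ky Fan's principle and~\eqref{eq:dom} therefore give
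\[
\sum_{i>k}\mu_i(\mF_P)\le\E\tr[\Pi_H(\mI-\Pi_k)]\le\sum_{i>k}\eta^{|\chi_i|}.
\]
Since $\sum_i\min\{\mu_i,t\}=\min_{k\ge0}(kt+\sum_{i>k}\mu_i)$, the claim holds for $\varphi=\min\{\cdot,t\}$. Every admissible $\varphi$ is a nonnegative mixture of these functions.
\end{IEEEproof}

\subsubsection*{Upper bound}
Lemma~\ref{lem:ext} gives $Z_s(P)\le e^{L\Lambda(s)}$ for all $s\ge0$. By Part 3 of Lemma~\ref{lem:prop},
\[
R(\rho)\le\bar R(\rho)\triangleq\inf_{s\ge0}\frac{\rho+\Lambda(s)}{1+s}.
\]

\subsubsection*{Lower bound}
On each branch of $\Lambda$, put $R_s=\Lambda'(s)$ and $E_s=sR_s-\Lambda(s)$. We construct inputs and functions for~\eqref{eq:mu} with
\begin{equation}
d=e^{LR_s+o(L)},\qquad\mu\ge e^{-L(R_s+E_s)+o(L)}. \label{eq:design}
\end{equation}

First let $0\le s\le1$. Let $\nu_0$ be the output law for the uniform input, and let $d=\lfloor e^{LR_s}/24\rfloor$. In this construction $y$ stands for a whole read. The probability
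\[
\pi=\Pr[V(Y|x)\ge24d\,\nu_0(Y)\,|\,X=x]
\]
does not depend on $x$. On this branch, $\Lambda$ is the cumulant generating function of the single-letter information density. So $\pi\ge e^{-LE_s+o(L)}$ by Cram\'er's theorem. Draw $x_1,\dots,x_{3d}$ independently and uniformly, and let $\mathcal G_k$ be the set of $y$ with
\[
V(y|x_k)\ge24d\,\nu_0(y)\quad\text{and}\quad\sum_{l\ne k}V(y|x_l)\le6d\,\nu_0(y).
\]
Always $V(\mathcal G_k|x_k)\le\pi$, and Markov's inequality gives $\E V(\mathcal G_k|x_k)\ge\pi/2$. Hence some realization has $d$ indices with $V(\mathcal G_k|x_k)\ge\pi/4$. Keep these, and set $h_k=1_{\mathcal G_k}/V(\mathcal G_k|x_k)$.

The matrix $\mH$ has unit diagonal and off-diagonal row sums at most $1/4$. So $|\det\mH|\ge(3/4)^d$ and $\E_{PV}[h_k^2]\le5/(d\pi)$. Thus $\mu\ge\pi/(9d)$, which gives~\eqref{eq:design}.

Next let $s\ge1$, and put $\kappa=\frac{(q-1)\eta^{1/s}}{1+(q-1)\eta^{1/s}}$. Differentiation gives $E_s=\kappa\log(1/\eta)$ and $R_s=h_{\rm b}(\kappa)+\kappa\log(q-1)$, where $h_{\rm b}$ is the binary entropy. There are $d=e^{LR_s+o(L)}$ characters with $|\chi|=k\triangleq\lfloor\kappa L\rfloor$. Define
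\[
h_\chi(y,\delta)=\chi(y)\prod_{i\in\operatorname{supp}\chi}(\delta_i/\eta).
\]
For every input $x$,
\begin{equation}
\E[h_\chi|x]=\chi(x),\qquad\E[h_\chi^2|x]=\eta^{-|\chi|}. \label{eq:hchi}
\end{equation}
For independent uniform $x_1,\dots,x_d$, orthonormality of the characters gives $\E(\det\mH)^2=d!\ge(d/e)^d$. So some choice has $\mu\ge\eta^k/(ed)$, which again gives~\eqref{eq:design}.

By~\eqref{eq:design}, Part 2 of Lemma~\ref{lem:prop}, and the continuity of $R$, the point $\rho_s=R_s+E_s$ satisfies
\[
R(\rho_s)\ge R_s=\frac{\rho_s+\Lambda(s)}{1+s}\ge\bar R(\rho_s).
\]
The two branches give two values of $\rho_1$. Between them, concavity yields $R(\rho)\ge(\rho+\Lambda(1))/2\ge\bar R(\rho)$.

On each branch $\rho_s$ is continuous, with $\rho_0=C$ and $\rho_s\to\rho^*$ as $s\to\infty$. So $R\ge\bar R$ on $[C,\rho^*)$. For $\rho\le C$ we have $R(\rho)=\rho\ge\bar R(\rho)$. For $\rho\ge\rho^*$, monotonicity and continuity give $R(\rho)\ge\lim_sR_s=\log q\ge\bar R(\rho)$. Hence $R=\bar R$, and~\eqref{eq:gamma} follows from Theorem~\ref{thm:dmc}.

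\section{Proof of Theorem~\ref{thm:short}}\label{app:short}

Let $A=q^L\le n$. For a uniformly random character, $|\chi|$ is binomial with mean $L(1-1/q)$.

\subsubsection*{Converse}
Put two pools in the same class if, for every molecule, their counts have the same number of binary digits (zero has none). There are $\exp(O(A\log L))$ classes.

Fix a pool $P$ in a class. Every member has the form $\Theta=P(1+u)$ with $-1/2\le u\le1$, so $v=\mD_P^{1/2}u$ lies in the unit ball. Two members satisfy
\[
\sum(\Theta V)^2/(\Theta'V)\le1+2\|\mF_P^{1/2}(v-v')\|^2 .
\]
Choose a maximal set of members whose points $\mF_P^{1/2}v$ are separated by $t=\sqrt{A/n}$. The balls of radius $t/2$ around these points are disjoint. They lie in the ellipsoid with squared semi-axes $2(\mu_i(\mF_P)+t^2/4)$. Comparing volumes and using Lemma~\ref{lem:ext}, the logarithm of their number is at most
\[
\frac12\sum_\chi\log\Big(1+\frac nA\eta^{|\chi|}\Big)+O(A)=\frac A2\big(\log n-L\rho^*+O(\sqrt L)\big).
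\]
Let $\mathcal N$ be the union of the chosen sets over all classes. Let $Q_Y$ be the uniform mixture of $(\Theta'V)^{\otimes N}$ over $\Theta'\in\mathcal N$. Every pool satisfies $\sum P_{Y|\Theta}^2/Q_Y\le|\mathcal N|e^{2NA/n}$. So~\eqref{eq:beta} and~\eqref{eq:bbc} with $\delta=0$ give $M^*\le(1-\epsilon)^{-2}|\mathcal N|e^{2NA/n}$, as required.

\subsubsection*{Achievability}
Bounds of this form are due to~\cite{gsw26,swg26}. We include a proof for the stated range of $b$.

For a vector $k$ of counts, let $(\mathsf Lk)_\chi=n^{-1}\eta^{|\chi|/2}\sum_xk_x\chi(x)$. By~\eqref{eq:hchi}, the sample means of $\eta^{|\chi|/2}h_\chi$ estimate $\mathsf Lk$ with total mean square error at most $A/N$. So any pools whose images under $\mathsf L$ are more than $2\sqrt{A/(N\epsilon)}$ apart form a code with error probability at most $\epsilon$.

We have $\|\mathsf L\|\le\sqrt A/n$ and
\[
|\det\mathsf L|=(\sqrt A/n)^A\,\eta^{AL(1-1/q)/2}.
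\]
Select pools greedily. The unit cubes centered at the pools excluded in one step are mapped by $\mathsf L$ into a ball of radius $c\sqrt{A/n}$. So each step excludes at most $(c/\sqrt n)^A/|\det\mathsf L|$ pools. There are at least $(n/A)^{A-1}$ pools in all. Hence $\log M^*\ge\frac A2(\log n-L\rho^*)-O(A)$.

\section{Proof of Theorem~\ref{thm:perm}}\label{app:perm}

A codeword may be identified with its vector $t$ of input counts, and the output with its histogram $Y$. Constants depend only on $W$ and $\epsilon$.

\subsubsection*{Achievability}
We apply the constructions of~\cite{makur,tp23} to a maximizing set $\cS$. Its $\omega$ components reach disjoint sets of outputs, so their ranks $r_i$ sum to $\rk(\cS)$.

Give each component at least $n/(2\omega)$ channel uses. There are $\Omega(n^{\omega-1})$ allocations, and the receiver sees the allocation exactly. In component $i$, use $r_i$ linearly independent rows, and let all but one of their counts be multiples of $\lceil c\sqrt n\rceil$. This gives $\Omega(n^{(r_i-1)/2})$ choices.

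The counts have unbiased linear estimates with variance $O(n)$. For large $c$, Chebyshev's inequality therefore bounds the error probability by $\epsilon$. The code has $\Omega(n^{C_{\rm p}})$ words.

\subsubsection*{Converse}
Let $\delta=(1-\epsilon)/4$. At least a fraction $2\delta$ of the codewords are decoded correctly with probability at least $2\delta$. Group them by the number of binary digits of each $t_x$, and keep the largest group. This costs $O(\log\log n)$ nats.

Label the inputs used by this subcode $1,\dots,k$ so that
\[
\tau_j/2\le t_j<\tau_j,\qquad\tau_1\ge\dots\ge\tau_k
\]
with the same $\tau_j$ for all its codewords. Note that $n/|\cX|\le\tau_1\le2n$. For the set $\{1,\dots,j\}$, let $r_j$ be its rank, $\omega_j$ its number of components, and $m_j$ the number of outputs it reaches. These vanish for $j=0$. Write $\nabla r_j=r_j-r_{j-1}$, and likewise for $\omega$ and $m$. We apply~\eqref{eq:bbc} with $Q_Y$ uniform on the set of histograms.

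We first bound the probability of a single histogram. Build a forest on the outputs as follows. At step $j$, add edges between possible outputs of input $j$, without creating a cycle, until these outputs are connected. The forest then has $m_j-\omega_j$ edges. For each edge $\{y,y'\}$ added at step $j$, reserve a separate set of $\lfloor t_j/|\cY|\rfloor$ uses of input $j$.

Condition on all channel outputs, with one exception: if a reserved use has its output in its edge $\{y,y'\}$, reveal only that fact. The histogram is then a constant plus a combination of the vectors $1_y-1_{y'}$ with independent binomial coefficients. These vectors are linearly independent because the edges form a forest.

A binomial variable with $J$ trials and a fixed parameter in $(0,1)$ has atoms of size at most $c/\sqrt{J+1}$. The numbers $J$ are themselves independent binomials, and $\E[1/(J+1)]\le c/\tau_j$. Hence
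\begin{equation}
\max_{t,s}\Pr[Y=s\,|\,t]\le p_{\max}\triangleq c\prod_j\tau_j^{-(\nabla m_j-\nabla\omega_j)/2}. \label{eq:atom}
\end{equation}

We next count the likely histograms. For a reachable output $y$, let $\tau(y)=\tau_j$ for the least $j$ that reaches it. By Chebyshev's inequality, with probability at least $1-\delta$ we have $|Y_y-(tW)_y|\le c\sqrt{\tau(y)}$ for all such $y$.

Each row $i$ is a combination of the rows $j\le i$ with $\nabla r_j=1$. So
\[
tW=\sum_{j:\,\nabla r_j=1}a_jW(\cdot|j),\qquad|a_j|\le c\tau_j,\qquad\sum_ja_j=n .
\]
Round each $a_j$ to a multiple of $\sqrt{\tau_j}$. This changes coordinate $y$ by at most $c\sqrt{\tau(y)}$. The constraint on the sum leaves $O(1)$ choices for the rounded $a_1$ once the others are fixed. So there are at most $c\,\tau_1^{-1/2}\prod_j\tau_j^{\nabla r_j/2}$ rounded vectors.

The box with sides $c\sqrt{\tau(y)}$ around each rounded mean contains at most $c\,\tau_1^{-1/2}\prod_j\tau_j^{\nabla m_j/2}$ integer points with sum $n$. Thus $Y$ lies with probability at least $1-\delta$ in a fixed set $\mathcal T$ with
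\begin{equation}
|\mathcal T|\le\frac cn\prod_j\tau_j^{(\nabla r_j+\nabla m_j)/2}. \label{eq:count}
\end{equation}

Up to the common normalization of $Q_Y$, the numerator of~\eqref{eq:bbc} is at most $|\mathcal T|$, and the denominator is at least $\delta/p_{\max}$. Put $\tau_{k+1}=1$. By~\eqref{eq:atom},~\eqref{eq:count}, and summation by parts, the size of the subcode is at most
\begin{align*}
\frac cn\prod_j\tau_j^{(\nabla r_j+\nabla\omega_j)/2}
&=\frac cn\prod_j\Big(\frac{\tau_j}{\tau_{j+1}}\Big)^{(r_j+\omega_j)/2}\\
&\le\frac cn\,\tau_1^{C_{\rm p}+1}\le c\,n^{C_{\rm p}}.
\end{align*}
This completes the proof.

\end{document}
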